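\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Renorming Banach spaces to have the Blum--Hanson property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separable Banach space has an equivalent norm, arbitrarily close to the given one, for which each contraction is either quasi-compact or a multiple of the identity. In particular, every separable Banach space can be renormed to have the Blum--Hanson property. This settles the separable case of a problem of Lef\`evre, Matheron and Primot. We also prove that $\ell^\infty(\Gamma)$ can be so renormed if and only if $\Gamma$ is countable.

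The proofs rest on a family of norms that turn the contractivity of an operator into scalar inequalities on a dense set of vectors.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $X$ be a real or complex Banach space. A \emph{contraction} on $X$ is a linear operator of norm at most one, and an operator is \emph{scalar} if it is a multiple of the identity. The space $X$ has the \emph{Blum--Hanson property} if, whenever $T$ is a contraction and $T^nx\to y$ weakly, we have
\[
\Bigl\|\frac1N\sum_{k=1}^N T^{n_k}x-y\Bigr\|\to0\quad(N\to\infty)
\]
for every strictly increasing sequence of positive integers $(n_k)$. The name comes from the mean ergodic theorem for subsequences proved in \cite{BH} for mixing transformations.

Several classical spaces have this property. For Hilbert spaces, this is due to Akcoglu and Sucheston \cite{AS} and to Jones and Kuftinec \cite{JK}. For $\ell^p$ with $1\le p<\infty$, it is due to M\"uller and Tomilov \cite{MT}. Lef\`evre, Matheron and Primot \cite{LMP} found a sufficient condition, in terms of asymptotic smoothness, that covers these spaces as well as $c_0$.

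Other spaces do not have it, among them $C[0,1]$ and $\ell^\infty$ (see \cite{LM}). Moreover, the property depends on the norm: an example in \cite{MT} shows that even Hilbert space loses it under a suitable renorming. The authors of \cite{LMP} asked \emph{which Banach spaces can be renormed to have the Blum--Hanson property}. Netillard \cite{Ne} took up the question for separable spaces and obtained partial answers, which include the James spaces.

In this article, we show that all separable spaces can be so renormed, and that much more is true. For a bounded operator $T$, write
\[
\|T\|_m:=\inf\bigl\{\|T|_M\|: M\text{ is a closed subspace of finite codimension}\bigr\}.
\]
We call $T$ \emph{quasi-compact} if it commutes with a bounded finite-rank projection $P$ such that $\|T^n(I-P)\|\to0$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $(X,\|\cdot\|_0)$ be a separable Banach space and let $\epsilon>0$. There exists a norm $\tn{\cdot}$ on $X$, with $\|\cdot\|_0\le\tn{\cdot}\le(1+\epsilon)\|\cdot\|_0$, such that
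\[
\tn{T}_m<\tn{T}
\]
for every non-scalar bounded operator $T$ on $X$. Consequently, each contraction on $(X,\tn{\cdot})$ is scalar or quasi-compact.
\end{theorem}

Theorem~\ref{T:main} is proved in \S\ref{S:separable}. In \S\ref{S:consequences} we deduce the answer to the renorming problem for separable spaces.

\begin{corollary}\label{C:BH}
With the norm of Theorem~\ref{T:main}, the space $X$ has the Blum--Hanson property. In fact, for every contraction $T$, each weakly convergent orbit $(T^nx)$ converges in norm, and the means $\frac1N\sum_{n=1}^NT^n$ converge in operator norm.
\end{corollary}

These results also bear on two earlier lines of work. Fonf, Lin and Wojtaszczyk \cite{FLW}, answering a question of Sucheston, renormed every separable real space that is quasi-reflexive of order one so that all contractions become mean ergodic. The fixed-point renorming of P.-K.~Lin \cite{Li} has the same effect on $\ell^1$. Corollary~\ref{C:BH} applies to every separable space and gives uniform ergodicity. Also, Bellenot \cite{Be} and Jarosz \cite{Ja} constructed equivalent norms whose only surjective linear isometries are scalar. For infinite-dimensional separable spaces, Theorem~\ref{T:main} extends this rigidity from isometries to all contractions that are not quasi-compact.

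A related result is a transfer principle of Mashreghi, Paris\'e and Ransford \cite[Theorem~5.1]{MPR}. To obtain norm summability of a sequence of operators, they test it against scalar functionals, control it on a dense set, and pass to the whole space by boundedness. Their theorem assumes that the sequence converges on the dense set, which is usually false for the powers of a contraction. Our proof also involves a dense set and scalar tests, and we make the norm supply both. The dense set consists of directions in which an auxiliary norm is smooth. Each test functional is then inserted into the norm at its own sequence of very small scales, where it dominates all the other terms. This is done in \S\ref{S:comparison}. In the resulting space, the transfer principle holds for powers of contractions with no convergence hypothesis (Theorem~\ref{T:summability}).

Separability is not necessary for the conclusion of Corollary~\ref{C:BH}, but it cannot simply be omitted. The following result is proved in \S\ref{S:bounded}.

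\begin{theorem}\label{T:linfty}
The space $\ell^\infty(\Gamma)$ has an equivalent norm with the Blum--Hanson property if and only if $\Gamma$ is countable. In that case, the norm can be chosen arbitrarily close to the supremum norm and such that each contraction is scalar or quasi-compact.
\end{theorem}

\section{Background on summability and quasi-compactness}\label{S:background}

\subsection{Summability methods}
We use the terminology of \cite{MPR}. A summability method $K$ consists of scalar-valued functions $k_0,k_1,\dots$ on an interval $[0,R)$, where $0<R\le\infty$. A sequence $x=(x_n)$ in a Banach space is \emph{$K$-summable to $y$} if the series
\[
K_r[x]:=\sum_{n\ge0}k_n(r)x_n
\]
converges for each $r$, and $K_r[x]\to y$ in norm as $r\to R^-$. The method is \emph{regular} if it sums each convergent sequence, in each Banach space, to its limit. It is \emph{scalar-included} in a method $H$ if every scalar sequence that is $K$-summable is $H$-summable to the same value.

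\subsection{Quasi-compact operators}
Quasi-compactness is unaffected by passing to an equivalent norm. The quantity $\|T\|_m$ was studied by Lebow and Schechter \cite{LS}. It is a seminorm, it is at most $\|T\|$, and it vanishes on compact operators. The following fact is standard.

\begin{lemma}\label{L:qc}
If $\|T^n\|_m<1$ for some $n\ge1$, then $T$ is quasi-compact.
\end{lemma}

\begin{proof}
Suppose first that $X$ is complex, and put $\rho:=\|T^n\|_m^{1/n}$. If $|\lambda|>\rho$, then $\lambda^nI-T^n$ is bounded below on a closed subspace of finite codimension. Hence so is its factor $\lambda I-T$, which is therefore semi-Fredholm. The region $\{|\lambda|>\rho\}$ is connected and meets the resolvent set. By Fredholm theory \cite[Chapter~IV, \S5]{Ka}, the spectrum of $T$ in this region consists of isolated points whose Riesz projections have finite rank. Finitely many of these points have modulus at least one. Let $P$ be the sum of their Riesz projections. Then $T|_{\ker P}$ has spectral radius less than one, so $\|T^k(I-P)\|\to0$.

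If $X$ is real, complexify it with the norm $\|x+iy\|:=\sup_\theta\|x\cos\theta-y\sin\theta\|$. The hypothesis is preserved, as one sees by replacing $M$ with $M+iM$. The projection $P$ commutes with conjugation, so it restricts to $X$.
\end{proof}

\section{Scalar comparison of a contraction with the identity}\label{S:comparison}

In this section, $(X,\|\cdot\|)$ is a Banach space, not necessarily separable, and $(f_n)_{n\ge1}$ is a linearly independent sequence in $X^*$ that separates the points of $X$ and satisfies $\|f_n\|\le1/2$. Put
\[
G:=\{f_n:n\ge1\}\cup\{f_1+f_n:n\ge2\},
\]
and let $(g_l)_{l\ge1}$ be a sequence in $G$ in which each element of $G$ occurs infinitely often. Thus $\|g_l\|\le1$.

Fix $\eta\in(0,1)$, and set $b_l:=\eta2^{-l^2}$ and $s_l:=2^{-l^3}$. Then $\sum_lb_l<\eta$ and, as $l\to\infty$,
\begin{equation}\label{E:scales}
s_l=o(b_l),\qquad s_l\sum_{i<l}\frac{b_i}{s_i}=o(b_l),\qquad \sum_{i>l}b_i=o(b_l).
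\end{equation}
For the middle relation, note that the left side is at most $s_l/s_{l-1}=2^{-3l^2+3l-1}$. We define
\begin{equation}\label{E:norm}
\tn{x}:=\|x\|+\sum_{l\ge1}b_l\bigl(s_l^2\|x\|^2+|g_l(x)|^2\bigr)^{1/2}\quad(x\in X).
\end{equation}
Each summand is a norm, so $\tn{\cdot}$ is a norm, and
\begin{equation}\label{E:equiv}
\|x\|\le\tn{x}\le(1+2\eta)\|x\|\quad(x\in X).
\end{equation}

For $a,t\ge0$, let $\psi(a,t):=\sqrt{a^2+t^2}-a$. This function is continuous, non-negative and homogeneous of degree one. It is non-increasing in $a$ and strictly increasing in $t$, and
\begin{equation}\label{E:psi}
\psi(a,t)\le\min\Bigl\{t,\frac{t^2}{2a}\Bigr\}\quad(a>0).
\end{equation}
With $c:=1+\sum_lb_ls_l$, formula \eqref{E:norm} becomes
\begin{equation}\label{E:split}
\tn{x}=c\|x\|+\sum_{l\ge1}b_l\,\psi\bigl(s_l\|x\|,|g_l(x)|\bigr).
\end{equation}

We say that a sequence $(x_j)$ in $X$ is \emph{$G$-null} if it is bounded and $g(x_j)\to0$ for each $g\in G$. By \eqref{E:psi}, \eqref{E:split} and dominated convergence,
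\begin{equation}\label{E:null}
\tn{x_j}-c\|x_j\|\to0\quad\text{whenever $(x_j)$ is $G$-null.}
\end{equation}

The next theorem is the common step in the proofs of Theorems~\ref{T:main} and~\ref{T:linfty}.

\begin{theorem}\label{T:comparison}
Let $T$ be a contraction on $(X,\tn{\cdot})$, let $(h_j)$ be a sequence in $X$, and let $W$ be a dense subset of $X$. Suppose that:
\begin{enumerate}[\rm(i)]
\item $(h_j)$ and $(Th_j)$ are $G$-null, $\|h_j\|\to1$ and $\|Th_j\|\to1$;
\item for each $y\in W$, there exist a sequence $(y_j)$ and constants $C,\sigma>0$ such that $(y_j-y)$ and $(Ty_j-Ty)$ are $G$-null and
\[
\|h_j+sy_j\|+\|h_j-sy_j\|\le2+Cs^2\quad(0<s<\sigma,\ \text{all }j).
\]
\end{enumerate}
Then $T$ is scalar.
\end{theorem}

\begin{proof}
We first prove that
\begin{equation}\label{E:scalar}
|g(Ty)|\le|g(y)|\quad(g\in G,\ y\in W).
\end{equation}
Fix $g$ and $y$, take $(y_j),C,\sigma$ as in (ii), and choose
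\[
B>\sup_j\max\{\|y\|,\|y_j\|,\|Ty_j\|\}.
\]
Let $l$ be an index with $g_l=g$, large enough that $s:=s_l$ satisfies $s<\sigma$ and $sB\le1/2$. For all large $j$, the four numbers $\|h_j\pm sy_j\|$ and $\|Th_j\pm sTy_j\|$ lie in $[1-sB,1+sB]$. Also, for each $i$,
\[
|g_i(h_j\pm sy_j)|\to s|g_i(y)|,\qquad |g_i(Th_j\pm sTy_j)|\to s|g_i(Ty)|\quad(j\to\infty).
\]

We begin with an upper bound. By \eqref{E:split}, hypothesis (ii), the monotonicity of $\psi$ and dominated convergence,
\begin{multline*}
\limsup_{j\to\infty}\bigl(\tn{h_j+sy_j}+\tn{h_j-sy_j}\bigr)\\
\le2c+cCs^2+2\sum_{i\ge1}b_i\,\psi\bigl(s_i(1-sB),s|g_i(y)|\bigr).
\end{multline*}
By \eqref{E:psi}, the $i$-th term of this series is at most $b_is^2B^2/s_i$ when $i<l$, and at most $b_isB$ when $i>l$. By homogeneity, the $l$-th term equals $b_ls\,\psi(1-sB,|g(y)|)$. Therefore
\begin{multline}\label{E:upper}
\limsup_{j\to\infty}\bigl(\tn{h_j+sy_j}+\tn{h_j-sy_j}\bigr)\\
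\le2c+2b_ls_l\bigl(\psi(1-s_lB,|g(y)|)+\epsilon_l\bigr),
\end{multline}
where
\[
\epsilon_l:=\frac1{b_l}\Bigl(\frac{cCs_l}{2}+B^2s_l\sum_{i<l}\frac{b_i}{s_i}+B\sum_{i>l}b_i\Bigr).
\]
By \eqref{E:scales}, we have $\epsilon_l\to0$ as $l\to\infty$.

Next comes a lower bound. The triangle inequality gives
\[
\|Th_j+sTy_j\|+\|Th_j-sTy_j\|\ge2\|Th_j\|,
\]
and the right side tends to $2$. Keeping only the $l$-th term of the series in \eqref{E:split}, we obtain
\begin{multline}\label{E:lower}
\liminf_{j\to\infty}\bigl(\tn{Th_j+sTy_j}+\tn{Th_j-sTy_j}\bigr)\\
\ge2c+2b_ls_l\,\psi(1+s_lB,|g(Ty)|).
\end{multline}

As $T$ is a contraction, the left side of \eqref{E:lower} is at most the left side of \eqref{E:upper}. Hence
\[
\psi(1+s_lB,|g(Ty)|)\le\psi(1-s_lB,|g(y)|)+\epsilon_l.
\]
Letting $l\to\infty$ through the indices with $g_l=g$, we get $\psi(1,|g(Ty)|)\le\psi(1,|g(y)|)$. Since $\psi(1,\cdot)$ is strictly increasing, \eqref{E:scalar} follows.

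Because $T$ is bounded and $W$ is dense, \eqref{E:scalar} holds for all $y\in X$. Thus $T^*g$ vanishes on $\ker g$, and so each $g\in G$ is an eigenvector of $T^*$. For $n\ge2$, the functionals $f_1$ and $f_n$ are linearly independent eigenvectors whose sum is again an eigenvector, so their eigenvalues agree. There is therefore a scalar $\lambda$ such that $f_n(Tx-\lambda x)=0$ for all $n$ and all $x$. As the $f_n$ separate points, $T=\lambda I$.
\end{proof}

\section{Renorming of separable spaces}\label{S:separable}

To verify hypothesis (ii) of Theorem~\ref{T:comparison}, we first smooth the norm in a dense set of directions. The construction is the usual one for obtaining uniformly G\^ateaux smooth norms (see \cite[Chapter~II]{DGZ}).

\begin{lemma}\label{L:smooth}
Let $(X,\|\cdot\|_0)$ be separable and let $\eta>0$. There exist a norm $\|\cdot\|$ on $X$, with $\|\cdot\|\le\|\cdot\|_0\le(1+\eta)\|\cdot\|$, and a dense subspace $W$ of $X$ such that, for each $y\in W$, there is a constant $C>0$ with
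\[
\|h+sy\|+\|h-sy\|\le2+Cs^2\quad(\|h\|=1,\ s>0).
\]
\end{lemma}

\begin{proof}
Choose a sequence $(e_n)$ with dense linear span such that $\sum_n\|e_n\|_0^2\le\eta^2$. The operator $A:\ell^2\to X$ given by $At:=\sum_nt_ne_n$ has norm at most $\eta$, and its range $W$ is dense. Define
\[
\|x\|:=\inf_{t\in\ell^2}\bigl(\|x-At\|_0^2+\|t\|_2^2\bigr)^{1/2}.
\]
This is the quotient norm induced by the map $(v,t)\mapsto v+At$ from $X\oplus_2\ell^2$ onto $X$. Taking $t=0$ gives $\|x\|\le\|x\|_0$. The inequality $\|x\|_0\le\|x-At\|_0+\eta\|t\|_2$ gives $\|x\|_0\le(1+\eta)\|x\|$.

Let $y=Au$ and let $\|h\|=1$. For each $t\in\ell^2$, we have
\[
\|h\pm sy\|^2\le\|h-At\|_0^2+\|t\pm su\|_2^2.
\]
Adding these two inequalities, applying the parallelogram law and taking the infimum over $t$, we find that
\[
\|h+sy\|^2+\|h-sy\|^2\le2+2s^2\|u\|_2^2.
\]
Hence $\|h+sy\|+\|h-sy\|\le2(1+s^2\|u\|_2^2)^{1/2}\le2+s^2\|u\|_2^2$.
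\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $X$ is finite-dimensional, then $\|T\|_m=0$ for all $T$ and the original norm will do. Assume that $X$ is infinite-dimensional. Choose $\eta\in(0,1)$ with $(1+\eta)(1+2\eta)\le1+\epsilon$, and take $\|\cdot\|$ and $W$ from Lemma~\ref{L:smooth}. As $X$ is separable, some sequence in $X^*$ separates its points. After discarding redundant terms and rescaling, we have a sequence $(f_n)$ as in \S\ref{S:comparison}. Define $\tn{\cdot}$ by \eqref{E:norm}. By \eqref{E:equiv}, the norm $(1+\eta)\tn{\cdot}$ lies between $\|\cdot\|_0$ and $(1+\epsilon)\|\cdot\|_0$. The factor $1+\eta$ has no effect on operator norms, so we may work with $\tn{\cdot}$ itself.

Let $T$ be a non-zero operator with $\tn{T}_m=\tn{T}$. We must show that $T$ is scalar, and we may suppose that $\tn{T}=1$. The closed subspace
\[
M_j:=\bigcap_{l\le j}\bigl(\ker g_l\cap\ker T^*g_l\bigr)
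\]
has finite codimension, so $\tn{T|_{M_j}}=1$. Choose $h_j\in M_j$ such that
\[
\|h_j\|=1\quad\text{and}\quad(1-1/j)\tn{h_j}\le\tn{Th_j}\le\tn{h_j}.
\]
Both $(h_j)$ and $(Th_j)$ are $G$-null. By \eqref{E:null}, we have $\tn{h_j}\to c$. Hence $\tn{Th_j}\to c$, and a second application of \eqref{E:null} gives $\|Th_j\|\to1$. This verifies hypothesis (i) of Theorem~\ref{T:comparison}. Hypothesis (ii) holds with $y_j:=y$, by Lemma~\ref{L:smooth}. Therefore $T$ is scalar.

Finally, a non-scalar contraction satisfies $\tn{T}_m<\tn{T}\le1$, so it is quasi-compact by Lemma~\ref{L:qc}.
\end{proof}

\section{Consequences for summability of powers}\label{S:consequences}

We now return to the passage from scalar summability to norm summability. Part (iii) below is the counterpart of \cite[Theorem~5.1]{MPR} for powers of a contraction. It concerns a single vector, and it does not require convergence on a dense set.

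\begin{theorem}\label{T:summability}
Let $X$ be a Banach space on which each contraction is scalar or quasi-compact. Let $T$ be a contraction on $X$, and let $x,y\in X$.
\begin{enumerate}[\rm(i)]
\item The orbit $\{T^nx:n\ge0\}$ is relatively compact in norm.
\item The means $\frac1N\sum_{n=1}^NT^n$ converge in operator norm.
\item Let $K$ and $H$ be regular methods, with $K$ scalar-included in $H$. If $(\phi(T^nx))$ is $K$-summable to $\phi(y)$ for each $\phi\in X^*$, then $(T^nx)$ is $H$-summable to $y$ in norm.
\end{enumerate}
\end{theorem}

\begin{proof}
We can write $T^nx=u_n+v_n$, where $(u_n)$ is a bounded sequence in a finite-dimensional subspace $E$ and $\|v_n\|\to0$. Indeed, if $T$ is scalar, take $v_n:=0$. If $T$ is quasi-compact with projection $P$, take $u_n:=T^nPx$ and $E:=PX$. This gives (i).

Part (ii) is clear when $T$ is scalar. Otherwise, the means of $T^n(I-P)$ tend to zero in operator norm, and the means of $T^nP$ converge by the mean ergodic theorem in the finite-dimensional space $PX$.

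For (iii), scalar inclusion shows that $(\phi(T^nx))$ is $H$-summable to $\phi(y)$ for each $\phi\in X^*$. By regularity, $(v_n)$ is $H$-summable to zero in norm. Hence $(\phi(u_n))$ is $H$-summable to $\phi(y)$ for each $\phi$. The subspace $E$ is weakly closed, and its weak and norm topologies coincide. So the series $H_r[u]$ converge in norm, and $H_r[u]\to y$ in norm. Adding $H_r[v]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:BH}]
By Theorem~\ref{T:main}, the space $(X,\tn{\cdot})$ satisfies the hypothesis of Theorem~\ref{T:summability}. If $T^nx\to y$ weakly, then part (i) shows that $T^nx\to y$ in norm. The averages along each subsequence then converge to $y$ in norm as well. The remaining assertion is part (ii).
\end{proof}

\section{Spaces of bounded functions}\label{S:bounded}

\subsection{Countable index sets}
We identify $\ell^\infty$ with $C(\beta\bN)$, and its dual with the regular Borel measures on $\beta\bN$. For $h\in\ell^\infty$, we write $\supp h$ for the closure in $\beta\bN$ of $\{n\in\bN:h(n)\ne0\}$. This is a clopen set. The next lemma is a form of Doeblin's condition, and its proof follows the classical argument of Yosida and Kakutani \cite{YK}.

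\begin{lemma}\label{L:Doeblin}
Let $T$ be a bounded operator on $\ell^\infty$, let $\nu$ be a finite positive regular measure on $\beta\bN$, and let $\delta\in(0,1)$. Suppose that $\|Th\|_\infty\le1-\delta$ whenever $\|h\|_\infty\le1$ and $\nu(\supp h)<\delta$. Then $T$ is quasi-compact.
\end{lemma}

\begin{proof}
Let $\mu_n$ be the measure representing the functional $x\mapsto(Tx)(n)$. By hypothesis, $|\mu_n|(E)\le1-\delta$ for each clopen set $E$ with $\nu(E)<\delta$. The same holds for Borel sets, since they can be approximated by clopen sets in the measure $\nu+|\mu_n|$.

Fix $D>\|T\|/\delta$, and let $E_n$ be the positive set in a Hahn decomposition of $|\mu_n|-D\nu$. Then $D\nu(E_n)\le\|\mu_n\|\le\|T\|$, so $\nu(E_n)<\delta$ and $|\mu_n|(E_n)\le1-\delta$. Off $E_n$, we have $|\mu_n|\le D\nu$. Thus $T=S+V$, where
\[
(Sx)(n):=\int_{E_n}x\,d\mu_n,\qquad (Vx)(n):=\int_{\beta\bN\setminus E_n}x\,d\mu_n,
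\]
and we have $\|S\|\le1-\delta$ and $\|Vx\|_\infty\le D\|x\|_{L^1(\nu)}$. The last inequality shows that $V$ factors through $L^2(\nu)$, so $V$ is weakly compact.

A product of two weakly compact operators on $C(\beta\bN)$ is compact \cite[\S VI.7]{DS}. Hence, in the expansion of $(S+V)^n$, each term containing $V$ at least twice is compact. It follows that
\[
\|T^n\|_m\le(1-\delta)^n+n\|V\|(1-\delta)^{n-1},
\]
which is less than one for large $n$. Now apply Lemma~\ref{L:qc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:linfty} for countable $\Gamma$]
We may suppose that $\Gamma=\bN$. Define $\tn{\cdot}$ by \eqref{E:norm}, with $\|\cdot\|:=\|\cdot\|_\infty$ and $f_n(x):=x(n)/2$. By \eqref{E:equiv}, this norm is as close as we wish to the supremum norm. Let $T$ be a contraction for $\tn{\cdot}$ that is not quasi-compact, and put
\[
\nu:=\sum_{l\ge1}2^{-l}\bigl(|g_l|+|T^*g_l|\bigr),
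\]
where the bars denote total variation measures. By Lemma~\ref{L:Doeblin}, for each $j\ge2$ there exists $h_j$ with
\[
\|h_j\|_\infty\le1,\qquad\nu(\supp h_j)<1/j,\qquad\|Th_j\|_\infty>1-1/j.
\]
The choice of $\nu$ ensures that $(h_j)$ and $(Th_j)$ are $G$-null. By \eqref{E:split} and \eqref{E:null},
\[
c\|Th_j\|_\infty\le\tn{Th_j}\le\tn{h_j}=c\|h_j\|_\infty+o(1).
\]
Hence $\|h_j\|_\infty$ and $\|Th_j\|_\infty$ both tend to $1$.

Given $y\in\ell^\infty$, let $y_j$ equal $0$ on $\supp h_j$ and $y$ elsewhere. Since $\nu(\supp h_j)\to0$, the sequences $(y_j-y)$ and $(Ty_j-Ty)$ are $G$-null. As $h_j$ and $y_j$ have disjoint supports, we have $\|h_j\pm sy_j\|_\infty\le1$ whenever $s\|y\|_\infty\le1$. Theorem~\ref{T:comparison} therefore applies with $W:=\ell^\infty$, and $T$ is scalar. The Blum--Hanson property follows from Theorem~\ref{T:summability}(i).
\end{proof}

\subsection{Uncountable index sets}
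This case is a combination of two known results. We include short proofs, valid for both real and complex scalars. The first result is due to Lef\`evre and Matheron \cite{LM}.

\begin{lemma}\label{L:LM}
With its usual norm, $\ell^\infty$ does not have the Blum--Hanson property.
\end{lemma}

\begin{proof}
We work on $\ell^\infty(\Lambda)$, where $\Lambda:=\{(j,i):j\ge1,\ i\ge0\}$. Put
\[
F_j:=\{2^k:2^{j-1}<k\le2^j\},\qquad x(j,i):=1_{F_j}(i),
\]
and let $T$ be the contraction $(Tz)(j,i):=z(j,i+1)$. Then $T^nx$ is the indicator function of $E_n:=\{(j,i):i+n\in F_j\}$.

A positive integer is a difference of two powers of $2$ in at most one way, and the sets $F_j$ are disjoint. Hence $E_n\cap E_{n'}$ has at most one point when $n\ne n'$, and so each point of $\beta\Lambda\setminus\Lambda$ lies in the closure of at most one $E_n$. Each point of $\Lambda$ lies in only finitely many $E_n$. Thus $T^nx\to0$ pointwise on $\beta\Lambda$, and therefore weakly, by dominated convergence. However, the average $2^{-j}\sum_{k=1}^{2^j}T^{2^k}x$ takes the value $1/2$ at $(j,0)$.
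\end{proof}

The second result is due to Partington \cite{Pa}.

\begin{lemma}\label{L:Partington}
If $\Gamma$ is uncountable, then $\ell^\infty(\Gamma)$, with any equivalent norm $\tn{\cdot}$, contains an isometric copy of $\ell^\infty$.
\end{lemma}

\begin{proof}
For a countable set $Z\subset\Gamma$, let $\alpha(Z)$ be the supremum of $\tn{x}$ over those $x$ with $\|x\|_\infty\le1$ that vanish outside a countable subset of $\Gamma\setminus Z$. Enlarging $Z$ cannot increase $\alpha(Z)$. Taking a countable union, we see that $\alpha$ attains its infimum $a$ at some set $Z_0$. Since the norms are equivalent, $a>0$.

We can therefore choose inductively vectors $u_{n,k}$ $(n,k\ge1)$, supported on pairwise disjoint countable subsets of $\Gamma\setminus Z_0$, such that $\|u_{n,k}\|_\infty\le1$ and $\tn{u_{n,k}}>a-1/k$. For $t\in\ell^\infty$, let $Jt$ be the pointwise sum $\sum_{n,k}t_nu_{n,k}$. Then $\tn{Jt}\le a\|t\|_\infty$. The same bound holds for $Jt-2t_nu_{n,k}$, so
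\[
\tn{Jt}\ge2|t_n|(a-1/k)-a\|t\|_\infty\quad(n,k\ge1).
\]
Hence $\tn{Jt}=a\|t\|_\infty$, and $J/a$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:linfty} for uncountable $\Gamma$]
Give $\ell^\infty(\Gamma)$ any equivalent norm, and let $Y$ be an isometric copy of $\ell^\infty$ inside it. Extending the coordinate functionals of $Y$ by the Hahn--Banach theorem, we obtain a norm-one projection $Q$ onto $Y$. By Lemma~\ref{L:LM}, some contraction $T$ on $Y$ has a weakly null orbit whose averages along a subsequence do not tend to zero in norm. The contraction $TQ$ on the whole space has the same orbit.
\end{proof}

\section{An open problem}\label{S:problem}

We have answered the renorming question of \cite{LMP} for all separable spaces and for all the spaces $\ell^\infty(\Gamma)$. We do not have a description of the non-separable spaces for which the answer is positive.

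For non-separable reflexive spaces, a different method will be needed. By a theorem of Lindenstrauss \cite{Lind}, each separable subspace of a reflexive space is contained in the separable range of a norm-one projection. Thus a non-separable reflexive space, whatever equivalent norm it is given, carries a contraction that is neither scalar nor quasi-compact. The powers of this contraction are constant, however, so it does not obstruct the Blum--Hanson property.

\begin{problem}
Does every reflexive Banach space have an equivalent norm with the Blum--Hanson property?
\end{problem}

\end{document}
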